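# Functors of second quantization: classification and a new $q$-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all functors of second quantization for one real field with tracial vacuum. They are the $q$-Gaussian functors, Green's para-Bose and para-Fermi functors, and exactly one further one-parameter family $\Lambda_q$. This family is given by the cubic relation
$$b(f)b^*(g)b^*(h)-q\,b^*(h)b^*(g)b(f)=\langle f,g\rangle\, b^*(h)$$
and passes through Voiculescu's free functor. No commutation relation is assumed, and the rule of second quantization is needed only up to degree four in three variables. As a consequence we answer a question of Bożejko, Kümmerer and Speicher. The measures with compact infinite support which belong to a second quantization form two explicit curves, and there is a measure with positivity preserving Mehler semigroup which belongs to no functor of white noise at all.

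## Introduction

Second quantization in the sense of Segal and Nelson (see [Sim]) attaches to a real Hilbert space $\mathcal H$ an algebra $\Gamma(\mathcal H)$ generated by Gaussian variables $\omega(f)$. To a contraction $T$ it attaches the positive map
$$\Gamma(T)\ {:}\omega(f_1)\cdots\omega(f_n){:}\ =\ {:}\omega(Tf_1)\cdots\omega(Tf_n){:}\ .\tag{$*$}$$
Here the Wick product is the part of the ordinary product which is orthogonal to all polynomials of lower degree. The same rule works for Clifford variables and for semicircular variables [VDN]. Bożejko, Kümmerer and Speicher [BKS] showed that it works for the $q$-Gaussian variables of [BSp1], which join these three cases.

The rule $(*)$ makes sense without reference to any commutation relation. This leads to two questions.

**(I)** (classification problem) Which non-commutative fields admit a second quantization?

**(II)** (extension problem, [BKS, 4.12 (2)]) Let $\mu$ be a symmetric, compactly supported measure with orthogonal polynomials $P_0,P_1,\dots$, and suppose that the Mehler semigroup $U_tP_n=e^{-nt}P_n$ preserves positivity. Is $U_t$ always the one-dimensional part of a functor analogous to $\Gamma_q$? Is this so at least for some special class of measures?

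Much has been learned about the algebras $\Gamma_q(\mathcal H)$ since then. They are non-injective factors if $\dim\mathcal H\ge2$ [Nou, Ric]. They are free group factors if $\mathcal H$ is moreover finite-dimensional and $q$ is small [GS], and they are pairwise non-isomorphic in infinite dimension [DY].

On the side of the functor, the known results are mainly constructions. Guţă and Maassen [GM] obtained functors of white noise, in Kümmerer's sense, from the multiplicative positive definite functions on pair partitions of [BSp3]; see also [BG]. There are very many of these, but their chaos decomposition need not agree with the orthogonalization of polynomials, so $(*)$ need not hold. Bryc [Bry] characterized the classical $q$-Gaussian Markov chains by regression properties, but such a chain sees only time-ordered moments.

Our main result solves (I) completely.

**Theorem.** *Every second quantization is isomorphic to exactly one of the following:*

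1. *a $q$-Gaussian functor $\Gamma_q$, with $-1\le q\le1$;*
2. *a functor $\Lambda_q$, with $-1\le q\le 1$ and $q\ne0$;*
3. *the para-Bose or the para-Fermi functor of an integer order $N\ge3$.*

*In particular, a second quantization is determined by the fourth and sixth moments of its field.*

The functors $\Lambda_{1}$ and $\Lambda_{-1}$ are Green's parastatistics of order two [Gr], and $\Lambda_0=\Gamma_0$. For $0<|q|<1$ the functor $\Lambda_q$ appears to be new. A different deformation of Green's ansatz was studied in [MMP], but its relations do not close.

The theorem may be compared with Speicher's classification of universal products [Spe], and with the derivation of parastatistics from locality in [DHR]. Our argument is of a different kind. We work in the spaces of broken pair partitions of [GM] and compress the transpositions to the diagrams whose legs are in a fixed order. The compressions satisfy the braid relation. Thus the Yang–Baxter equation, which is a hypothesis in [BSp2], follows here from positivity and the trace property. It forces the two parameters of the problem onto four lines.

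For (II) we obtain all measures which belong to a second quantization. They are the $q$-Gaussian measures and one further family. We also show that the first question in (II) has a negative answer even if arbitrary functors of white noise are admitted. We do not list all measures which occur in this wider sense.

Sect. 1 fixes the notions and the diagram calculus. In Sect. 2 we construct the functors of the theorem, and in Sect. 3 we prove that there are no others. Sect. 4 treats problem (II).

## 1. Preliminaries on functors of white noise

Since we want to include unbounded fields, we work with $*$-algebras. Hilbert spaces $\mathcal H$ are real and, unless stated otherwise, finite-dimensional.

**1.1. Definitions.** 1) A *probability algebra* is a unital $*$-algebra with a faithful tracial state $\mathrm E$. We put $\langle X,Y\rangle=\mathrm E[X^*Y]$. A *Markov map* $S$ between probability algebras is a linear map which preserves $1$, the involution and $\mathrm E$, and which is completely positive in the sense that
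$$\sum_{i,j}\mathrm E[Y_i^*S(X_i^*X_j)Y_j]\ge0$$
for all finite families $X_i,Y_i$.

2) A *functor of white noise* is a functor $\Gamma$ from Hilbert spaces with contractions to probability algebras with Markov maps, such that $\Gamma(\{0\})=\mathbb C$.

3) A *field* for $\Gamma$ is a family of real linear maps $\omega:\mathcal H\to\Gamma(\mathcal H)$ with
$$\omega(f)^*=\omega(f),\qquad \mathrm E[\omega(f)^2]=\|f\|^2,\qquad\Gamma(T)\omega(f)=\omega(Tf).$$
The *Wick product* ${:}\omega(f_1)\cdots\omega(f_n){:}$ is the component of $\omega(f_1)\cdots\omega(f_n)$ orthogonal to the polynomials in $\omega(\mathcal H)$ of degree less than $n$.

4) A *second quantization* is a functor of white noise with a field which generates each algebra $\Gamma(\mathcal H)$ and satisfies $(*)$. Isomorphisms are required to preserve the field.

The next lemma is standard; compare [GM, Prop. 5.4].

**1.2. Lemma.** *Let $\Gamma$ be a functor of white noise. If $\iota$ is an isometry, then $\Gamma(\iota)$ is an injective homomorphism. For every contraction $T$, the map $\Gamma(T^*)$ is adjoint to $\Gamma(T)$.*

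*Proof.* A Markov map $S$ defines the positive form
$$\langle X\otimes Y,X'\otimes Y'\rangle=\mathrm E[Y^*S(X^*X')Y'].$$
For this form, $X\otimes1-1\otimes SX$ has squared norm $\|X\|^2-\|SX\|^2$. So $S$ is a contraction. If $S$ is isometric, this vector is null, and pairing it with $X'\otimes Y'$ gives $S(X'^*X)=S(X'^*)S(X)$.

From $\Gamma(\iota^*)\Gamma(\iota)=\mathrm{id}$ we see that $\Gamma(\iota)$ is isometric. The map $\Gamma(\iota\iota^*)$ is a contractive idempotent, hence an orthogonal projection. Therefore $\Gamma(\iota^*)$ is adjoint to $\Gamma(\iota)$. Finally, every contraction has the form $\iota'^*\iota$ with isometries $\iota,\iota'$. ∎

**1.3. Remarks.** 1) We regard $\Gamma(\mathcal H)$ as a subalgebra of $\Gamma(\mathcal K)$ whenever $\mathcal H\subset\mathcal K$. Taking unions extends $\Gamma$ to infinite dimension. A second quantization with bounded field extends to the generated von Neumann algebras, because $\Gamma(\iota'^*\iota)$ is an embedding followed by a conditional expectation. This gives the setting of [BKS].

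2) For von Neumann algebras with faithful normal states, generated by a field, the trace property is automatic. Indeed, the commutative algebra $\Gamma(\mathbb Rf)$ is the range of a state preserving conditional expectation. By Takesaki's theorem it is fixed pointwise by the modular group.

Let $\Gamma$ be a functor of white noise with a field. We calculate in $\Gamma(\mathbb R^d)$ with $d$ as large as needed. Put $x_i=\omega(e_i)$, and let $Q_I$ be the projection onto the span of the $e_i$ with $i\in I$.

By the first fundamental theorem of invariant theory for the orthogonal group,
$$\mathrm E[\omega(f_1)\cdots\omega(f_n)]=\sum_{\mathcal V}\tau(\mathcal V)\prod_{\{i,j\}\in\mathcal V}\langle f_i,f_j\rangle,\tag{1}$$
where $\mathcal V$ runs through the pair partitions of $\{1,\dots,n\}$. The number $\tau(\mathcal V)$ is the expectation of a word in the $x_i$ in which each letter occurs twice, at the positions prescribed by $\mathcal V$.

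**1.4. Notations.** 1) A *diagram* is a formal word in the letters $x_i$ in which no letter occurs more than twice. A letter occurring once is a *leg*, and a letter occurring twice is a *chord*. The names of chords are immaterial. We write $D(I)$ for the complex span of the diagrams whose set of legs is $I$. Diagrams without legs are called *closed*. They are the same as pair partitions, so $\tau$ is a linear functional on $D(\emptyset)$.

2) The involution reverses words. Diagrams are multiplied by juxtaposition. Chords of the factors are first given fresh names, and a leg common to two factors becomes a chord. No index will be a leg of more than two factors.

3) For $\xi,\eta\in D(I)$ we write $\xi\equiv\eta$ if $\tau(\zeta\xi)=\tau(\zeta\eta)$ for all $\zeta\in D(I)$. Since $\tau$ is cyclically invariant, such a relation may be multiplied on both sides by diagrams. It may therefore be applied to any subword.

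4) Every diagram with a chord has a *minimal chord*, that is, a subword $x_ax_{i_1}\cdots x_{i_n}x_a$ with $i_1,\dots,i_n$ distinct.

**1.5. Lemma.** *For $\xi,\eta\in D(I)$, read as elements of $\Gamma(\mathbb R^d)$, we have*
$$\tau(\xi^*\eta)=\langle\Gamma(Q_I)\xi,\Gamma(Q_I)\eta\rangle .$$

*Proof.* Let $\xi$ and $\eta$ use the disjoint sets of chords $C$ and $C'$. Then $\xi=\Gamma(Q_{I\cup C})\xi$ and $\eta=\Gamma(Q_{I\cup C'})\eta$. Now apply Lemma 1.2 and $Q_{I\cup C}Q_{I\cup C'}=Q_I$. The element $\Gamma(Q_I)\xi$ does not depend on the names of the chords, because $Q_I$ absorbs permutations of the other basis vectors. ∎

Thus $\langle\xi,\eta\rangle:=\tau(\xi^*\eta)$ is a positive form on $D(I)$, and $\xi\equiv0$ means $\|\xi\|=0$. We denote the associated Hilbert space by $V(I)$.

## 2. Second quantization – the functors $\Gamma_q$, $G_N^\varepsilon$ and $\Lambda_q$

All our examples are obtained from the following criterion. Its proof adapts the constructions of [BKS] and [GM].

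**2.1. Proposition.** *Let $\tau$ be a function on pair partitions with $\tau(x_1x_1)=1$. Suppose that (1) defines a tracial state on the free $*$-algebra over each $\mathcal H$. Suppose also that, for every $n\ge0$, the diagram $x_ax_1\cdots x_nx_a$ is equivalent to a linear combination of the words $x_{\pi(1)}\cdots x_{\pi(n)}$, $\pi\in S_n$. Then (1) gives the moments of a second quantization.*

*Proof.* Let $\Gamma(\mathcal H)$ be the quotient of the free algebra by the null ideal of the trace. We identify $X\in\Gamma(\mathcal H)$ with the functional $\mathrm E[X\,\cdot\,]$ on the free algebra.

A diagram $d$ whose legs carry vectors $f_1,\dots,f_n$ also defines a functional. Its value on $\omega(g_1)\cdots\omega(g_m)$ is a sum over the pairings of the $n$ legs and the $m$ further points in which no two legs are paired. Each pairing contributes $\tau$ of the resulting closed diagram, times the product of the scalar products of paired vectors. Equivalent elements of $D(\{1,\dots,n\})$ give the same functional.

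Write $W(f_1,\dots,f_n)$ for the functional of $x_1\cdots x_n$. By removing minimal chords one at a time, we see that the functional of any $d$ is a linear combination of the $W(f_{\pi(1)},\dots,f_{\pi(n)})$.

Now sort the pairings in (1) by their pairs among the first $n$ points. This gives
$$\omega(f_1)\cdots\omega(f_n)=W(f_1,\dots,f_n)+(\text{a combination of $W$'s with fewer arguments}),$$
with coefficients depending only on the $\langle f_i,f_j\rangle$. By induction, $W(f_1,\dots,f_n)$ is a polynomial. It annihilates the monomials of degree less than $n$, so it is the Wick product. Moreover,
$$\langle W(g_1,\dots,g_n),W(f_1,\dots,f_n)\rangle=\sum_{\pi\in S_n}\tau(x_1\cdots x_nx_{\pi(n)}\cdots x_{\pi(1)})\prod_i\langle g_i,f_{\pi(i)}\rangle .$$

In this formula an operator $T$ on the $f_i$ can be replaced by $T^*$ on the $g_i$. Hence $(*)$ defines linear maps $\Gamma(T)$, and $\Gamma(T^*)$ is adjoint to $\Gamma(T)$. These maps are functorial, and they preserve $1$, the involution and $\mathrm E$.

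For an isometry $\iota$, the expansion above shows that $\Gamma(\iota)$ is the homomorphism $\omega(f)\mapsto\omega(\iota f)$. For $T=\iota'^*\iota$ we get
$$\sum_{i,j}\mathrm E[Y_i^*\,\Gamma(T)(X_i^*X_j)\,Y_j]=\Big\|\sum_j\Gamma(\iota)(X_j)\,\Gamma(\iota')(Y_j)\Big\|^2\ge0.\qquad∎$$

**2.2. Example: the $q$-Gaussian functors.** For $-1\le q\le1$ let $\tau(\mathcal V)=q^{\mathrm{cr}(\mathcal V)}$, where $\mathrm{cr}$ counts crossings. This is the vacuum state of [BSp1]. We have $x_ax_1\cdots x_nx_a\equiv q^nx_1\cdots x_n$, and we obtain the functor $\Gamma_q$ of [BKS].

**2.3. Lemma.** *Let $\varepsilon=\pm1$ and $c_{12}=x_1x_2-\varepsilon x_2x_1$. Suppose that*
$$x_ax_a\equiv1,\qquad x_ax_1x_a\equiv\kappa x_1,\qquad c_{12}x_3\equiv x_3c_{12}.$$
*Then, with $\check x_k$ denoting an omitted letter,*
$$x_ax_1\cdots x_nx_a\equiv\varepsilon^nx_1\cdots x_n+(\kappa-\varepsilon)\sum_{k=1}^n\varepsilon^{k-1}x_1\cdots\check x_k\cdots x_nx_k.\tag{2}$$
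*In particular, $\tau$ is determined by $\kappa$ and $\varepsilon$.*

*Proof.* Move the first $x_a$ to the right by means of $x_ax_k=\varepsilon x_kx_a+c_{ak}$. Move each $c_{ak}$ past $x_{k+1},\dots,x_n$, and use $c_{ak}x_a\equiv(\kappa-\varepsilon)x_k$. This gives (2). Applied to a minimal chord, (2) lowers the number of chords. ∎

**2.4. Example: Green's functors.** Let $N\ge2$ be an integer, and put $\omega=N^{-1/2}(\omega_1+\dots+\omega_N)$, where the $\omega_j$ are chosen as follows [Gr].

* For $\varepsilon=1$ (para-Fermi), $\omega_j$ is the field of the $j$-th factor of $\Gamma_{-1}(\mathcal H)^{\otimes N}$.
* For $\varepsilon=-1$ (para-Bose), $\omega_j(f)=g_j(f)\otimes\gamma_j$. Here the $g_j$ are independent Gaussian fields and the $\gamma_j$ are Clifford generators.

We use the product trace. To calculate $\tau(\mathcal V)$, colour the chords independently and uniformly with $N$ colours. Give a crossing the weight $-\varepsilon$ if the two colours agree and $\varepsilon$ otherwise, and take the mean of the product.

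The first two hypotheses of Lemma 2.3 therefore hold with $\kappa=\varepsilon(1-2/N)$. The third holds because $c_{12}=\frac2N\sum_j\omega_j(e_1)\omega_j(e_2)$ commutes with every $\omega_k(e_3)$. By (2) and Prop. 2.1 we obtain a second quantization $G_N^\varepsilon$.

We come to the new family. For $-1\le q\le1$, let $\mathcal F_q^{(k)}$ be the $k$-particle subspace of the $q$-Fock space over $\mathcal H_{\mathbb C}$. Recall from [BSp1] that the operators $a(f)$ and $a^*(f)$ are mutually adjoint, that they are bounded for $q<1$, and that
$$a(f)a^*(g)-qa^*(g)a(f)=\langle f,g\rangle.$$

**2.5. Definition.** Let $\mathcal G=\bigoplus_{n\ge0}\mathcal G_n$, where
$$\mathcal G_{2k}=\mathcal F_q^{(k)}\otimes\mathcal F_q^{(k)},\qquad\mathcal G_{2k+1}=\mathcal F_q^{(k+1)}\otimes\mathcal F_q^{(k)},$$
and let $\Omega\in\mathcal G_0$ be the product of the two vacua. On $\mathcal G_n$ we put
$$b^*(f)=\begin{cases}a^*(f)\otimes1,&n\text{ even},\\1\otimes a^*(f),&n\text{ odd},\end{cases}\qquad b(f)=\begin{cases}1\otimes a(f),&n\text{ even},\\a(f)\otimes1,&n\text{ odd}.\end{cases}$$

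Thus particles are created alternately in the two Fock spaces. The operators $b(f)$ and $b^*(f)$ are mutually adjoint, and $b(f)\Omega=0$. The $q$-relation in one of the two factors gives
$$b(f)b^*(g)b^*(h)-q\,b^*(h)b^*(g)b(f)=\langle f,g\rangle\,b^*(h).\tag{3}$$

**2.6. Theorem.** *For $-1\le q\le 1$, the vacuum state is tracial on the algebra generated by the operators $\omega(f)=b(f)+b^*(f)$. These operators form the field of a second quantization $\Lambda_q$, and*
$$x_ax_1\cdots x_nx_a\equiv\begin{cases}q^{n/2}\,x_2x_1\,x_4x_3\cdots x_nx_{n-1},&n\text{ even},\\0,&n\text{ odd}.\end{cases}\tag{4}$$

*Proof.* Odd moments vanish. In $\omega(f_1)\cdots\omega(f_{2m})\Omega$, a letter at an even position creates in the first factor or annihilates in the second. A letter at an odd position does the opposite.

Apply the $q$-Wick formula in both factors. We obtain (1) with the following $\tau$. Call the parity of the left endpoint of a chord its *class*. Then $\tau(\mathcal V)=0$ unless every chord joins an even to an odd position. In that case
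$$\tau(\mathcal V)=q^{\#\{\text{crossings between chords of the same class}\}}.$$

To prove cyclic invariance, move the point $1$ to the position $2m+1$. Renumbering afterwards changes all parities at once and has no effect. The parity condition is preserved, so we may assume that it holds. The chord $(1,k)$ becomes $(k,2m+1)$ and changes its class. All other classes, and all crossings, remain.

The chords crossing $(1,k)$ are those having only their left endpoint in $\{2,\dots,k-1\}$. This interval contains equally many even and odd points, and a chord inside it uses one of each. So $(1,k)$ is crossed by equally many chords of the two classes, and $\tau$ does not change.

For (4), consider a closed diagram $x_ax_1\cdots x_nx_au$. If $n$ is odd, the chord $a$ violates the parity condition. If $n$ is even, it crosses $n/2$ chords of its own class. Delete it and exchange $x_{2j-1}$ with $x_{2j}$ for each $j$. Every remaining letter keeps the parity of its position, and the exchanges affect only crossings between different classes. This proves (4), and Prop. 2.1 applies. ∎

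The averaging argument of [BKS, Theorem 2.10] carries over to the new functors.

**2.7. Proposition.** *If $-1<q<1$ and $\mathcal H=\ell^2$, then $\Lambda_q(\mathcal H)$ generates a $\mathrm{II}_1$-factor.*

*Proof.* We identify the $L^2$-space of the trace with $\mathcal G$. Then $W(f_1,\dots,f_n)$ corresponds to $b^*(f_1)\cdots b^*(f_n)\Omega$. The maps $X\mapsto x_iXx_i$ are uniformly bounded on $\mathcal G$.

If $e_i$ is orthogonal to all $f_j$, then $W(f_1,\dots,f_n)x_i=W(f_1,\dots,f_n,e_i)$. By (3), our maps therefore converge weakly, as $i\to\infty$, to an operator $\Phi$. It vanishes on $\mathcal G_{2k+1}$, and on $\mathcal G_{2k}$ it is $q^k$ times the flip of the two factors.

A central element $Z$ satisfies $x_iZx_i=Zx_i^2\to Z$ weakly. So $Z$ is fixed by $\Phi$ and must be a scalar. ∎

## 3. Classification of second quantizations

We prove a stronger statement than the one in the Introduction.

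**3.1. Theorem.** *Let $\Gamma$ be a functor of white noise with a field $\omega$. Suppose that*
$$\Gamma(r\cdot\mathrm{id})X=r^nX\qquad(0<r<1)\tag{5}$$
*for all Wick products $X\in\Gamma(\mathbb R^3)$ of degree $n\le4$. Then the polynomials in $\omega$ form a subfunctor of $\Gamma$. It is isomorphic to exactly one of the second quantizations*
$$\Gamma_q\quad(|q|\le1),\qquad\Lambda_q\quad(0<|q|\le1),\qquad G_N^{\pm1}\quad(N=3,4,\dots).$$

The proof occupies 3.2–3.9. The hypothesis (5) enters only through the first step.

**3.2. Lemma.** *Let $\Gamma$ be a functor of white noise with a field.*

*1) For $m\in\{0,1,2\}$ put $X=x_3x_1\cdots x_mx_3$ and $Y=\Gamma(Q_{\{1,\dots,m\}})X$. Then $\Gamma(r\cdot\mathrm{id})Y=r^mY$.*

*2) Under the hypothesis of Theorem 3.1 there is a number $\kappa$ such that*
$$x_ax_a\equiv1,\qquad x_ax_1x_a\equiv\kappa x_1,\qquad x_ax_1x_2x_a\in\operatorname{span}(x_1x_2,\,x_2x_1)\ \text{ modulo }\equiv.\tag{6}$$

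*Proof.* 1) Factor $r\cdot\mathrm{id}$ as the isometry $e_i\mapsto re_i+\sqrt{1-r^2}\,e_i'$ into $\mathbb R^3\oplus\mathbb R^3$, followed by the projection $Q$ onto the first summand. Expand the image of $X$. The map $\Gamma(Q)$ kills each term which is odd in some $x_i'$, since $Q$ absorbs the change of sign of $e_i'$. It sends $x_3'x_1\cdots x_mx_3'$ to $Y$. Hence
$$\Gamma(r\cdot\mathrm{id})X=r^m\big(r^2X+(1-r^2)Y\big).$$
Now apply $\Gamma(Q_{\{1,\dots,m\}})$.

2) By (5), the polynomials of degree at most four are invariant under $\Gamma(r\cdot\mathrm{id})$. The last formula shows that $Y$ is one of them. By 1) and (5), its degree is at most $m$. Furthermore, $Y$ is odd under the change of sign of each of $e_1,\dots,e_m$. So $Y$ is a combination of the permutations of $x_1\cdots x_m$. For $m=0$ we have $Y=\mathrm E[x_3^2]=1$. Lemma 1.5 now gives (6). ∎

From here to 3.9, $\tau$ belongs to any functor of white noise with a field satisfying (6).

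**3.3. Notation.** The number $\kappa=\tau(x_1x_2x_1x_2)$ is real, since reversing this word only renames its letters. We have $\|x_2x_1-\kappa x_1x_2\|^2=1-\kappa^2$, so $|\kappa|\le1$. If $|\kappa|=1$, we put $\beta=0$. Otherwise let
$$\sigma=\sqrt{1-\kappa^2},\qquad z_{12}=\sigma^{-1}(x_2x_1-\kappa x_1x_2).$$
Then $x_1x_2$ and $z_{12}$ are orthonormal, and $z_{12}^*=z_{21}=\sigma x_1x_2-\kappa z_{12}$.

Since $\langle x_1x_2,x_ax_1x_2x_a\rangle=\kappa^2$, the last condition in (6) reads
$$x_ax_1x_2x_a\equiv\kappa^2x_1x_2+\beta\sigma z_{12}\tag{7}$$
for some $\beta$. This $\beta$ is real, because $\kappa^3+\beta\sigma^2=\tau(x_1x_2x_3x_1x_2x_3)$ is real. Inserting the definition of $z$, we get
$$x_az_{a1}\equiv0\equiv z_{1a}x_a,\qquad x_ax_1z_{a2}\equiv\beta z_{12},\qquad z_{1a}z_{a2}\equiv\frac\beta\sigma\,z_{12}.\tag{8}$$

The next lemma turns a relation with two legs into information about arbitrarily long diagrams.

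**3.4. Lemma.** *Let $\eta_1\in D(\{1\}\cup J)$, where $0,1\notin J$, and let $\eta_0$ be the same element with the leg $1$ renamed $0$. If $\eta_1\eta_0^*\equiv0$, then $\eta_1$ is orthogonal to every diagram in which $1$ is the leftmost leg.*

*Proof.* Cut such a diagram immediately after $x_1$ and write it as $d_1u$. Let $K$ be the set of chords which are cut, so that $d_1\in D(\{1\}\cup K)$ and $u\in D(J\cup K)$. The element $\zeta=\eta_1^*d_1\in D(J\cup K)$ satisfies
$$\|\zeta\|^2=\tau(d_1^*\,\eta_1\eta_0^*\,d_0)=0.$$
Hence $\langle\eta_1,d_1u\rangle=\tau(\zeta u)=0$. ∎

**3.5. Proposition.** *If $\beta=0$, then $\tau(\mathcal V)=\kappa^{\mathrm{cr}(\mathcal V)}$ for all $\mathcal V$.*

*Proof.* We claim that $\tau(x_1x_2u)=\kappa\,\tau(x_2x_1u)$ for every diagram $u\in D(\{1,2\})$ in which $1$ precedes $2$. For $|\kappa|=1$ this follows from $x_1x_2\equiv\kappa x_2x_1$. For $|\kappa|<1$, (8) gives $z_{12}z_{02}^*\equiv0$. So $z_{12}\perp u$ by Lemma 3.4, which is the claim.

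Given a closed diagram, rotate a minimal chord to the front. If its endpoints are adjacent, delete it. Otherwise the first two letters belong to crossing chords, and exchanging them removes one crossing at the price of a factor $\kappa$. Induction on the number of chords plus crossings finishes the proof. ∎

For the case $\beta\neq0$ we work in $V(\{1,2,3\})$. Let $O(ijk)$ be the closed span of the diagrams whose legs occur in the order $i,j,k$. Put $O=O(123)$, and let $\Pi$ be the projection onto $O$. Let $s_1$ and $s_2$ be the unitaries which exchange the names $1,2$ and $2,3$, respectively. Then
$$R_i=\Pi s_i|_O\qquad(i=1,2)$$
are self-adjoint contractions. Finally, on each $V(I)$ with $i,j\in I$, let $\Pi_{ij}$ be the projection onto the closed span of the diagrams in which $i$ precedes $j$.

**3.6. Lemma.** *On $O$ we have $R_1=s_1\Pi_{21}$ and*
$$R_1R_2R_1=R_2R_1R_2.$$

*Proof.* For $k\notin I$, left multiplication by $x_k$ is an isometry $V(I)\to V(I\cup\{k\})$. Its adjoint is again left multiplication by $x_k$. The same holds for right multiplication, by cyclicity. All four maps preserve the order of the legs $i,j\in I$. So they intertwine the projections $\Pi_{ji}$.

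A diagram in $O(ijk)$ or $O(kij)$ arises by such multiplications from its subword running from $x_i$ to $x_j$. We may therefore apply $\Pi_{ji}$ to this subword first. Since the leg $k$ is added only afterwards, we obtain
$$\Pi_{ji}\,O(ijk)\subset O(jik),\qquad\Pi_{ji}\,O(kij)\subset O(kji).$$
On these two spaces, $\Pi_{ji}$ thus acts as the projection onto $O(jik)$ and $O(kji)$, respectively. This gives the first assertion.

Let $\xi\in O$. The vectors
$$\Pi_{32}\Pi_{31}\Pi_{21}\xi\qquad\text{and}\qquad\Pi_{21}\Pi_{31}\Pi_{32}\xi$$
lie in $O(321)$. Each of the three projections fixes $O(321)$, so both vectors equal the projection of $\xi$ onto $O(321)$.

The first vector is obtained by projecting successively onto $s_1O$, $s_1s_2O$ and $s_1s_2s_1O$. It is therefore $s_1s_2s_1R_1R_2R_1\xi$. In the same way the second is $s_2s_1s_2R_2R_1R_2\xi$. Since $s_1s_2s_1=s_2s_1s_2$, the braid relation follows. ∎

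The following is the main step.

**3.7. Proposition.** *Let $\beta\ne0$. Then*
$$\kappa\,\big(1-(\kappa-\beta)^2\big)=0.$$
*If $\kappa=0$, then $|\beta|\le1$ and $\Pi_{21}(x_1x_3x_2)=\beta\,x_2x_3x_1$.*

*Proof.* a) Consider the vectors
$$v=x_1x_2x_3,\qquad u_1=z_{12}x_3,\qquad u_2=x_1z_{23},\qquad w=\frac\sigma\beta\,z_{1a}x_2z_{a3}.$$
Clearly $v,w\in O$. Since $\beta\ne0$, (7) expresses $z_{12}$ by diagrams in which $1$ precedes $2$. Hence also $u_1,u_2\in O$.

By the first relations in (8), the vectors $v,u_1,u_2$ are orthonormal and $w$ is orthogonal to all three. From the definition of $z$ we have
$$R_iv=\kappa v+\sigma u_i,\qquad R_iu_i=\sigma v-\kappa u_i.\tag{9}$$

b) We show that
$$R_1u_2=\beta u_2+w,\qquad R_2u_1=\beta u_1+w.\tag{10}$$
Put $p_{12}=x_1x_2+(\sigma/\beta)z_{12}$, so that $p_{12}^*=p_{21}$. By (6) and (8),
$$p_{1a}y_{a2}\equiv y_{12}\equiv y_{1a}p_{a2}\qquad\text{for all }y_{12}\in\operatorname{span}(x_1x_2,z_{12}).$$
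Let $h_1=s_1u_2=x_2z_{13}$. Then $h_1h_0^*\equiv(\beta/\sigma)x_2z_{10}x_2$. By (6), this is equivalent to some $y_{10}\in\operatorname{span}(x_1x_0,z_{10})$.

For $\eta_1=h_1-p_{1a}h_a$ we obtain
$$\eta_1\eta_0^*\equiv y_{10}-p_{1a}y_{a0}-y_{1b}p_{b0}+p_{1a}y_{ab}p_{b0}\equiv0.$$
Thus $\eta_1\perp O$ by Lemma 3.4. On the other hand, (8) gives
$$p_{1a}h_a=x_1\,x_ax_2z_{a3}+w\equiv\beta u_2+w\in O.$$
This proves the first formula in (10).

For the second, apply the involution followed by the exchange of the names $1$ and $3$. This antiunitary map preserves $O$ and fixes $w$. It exchanges $s_1$ with $s_2$, and $u_1$ with $u_2$.

c) Put $m=\|w\|^2$. By (9), (10) and self-adjointness,
$$R_1w=mu_2+w_1,\qquad R_2w=mu_1+w_2,\qquad\text{with }w_1,w_2\perp v,u_1,u_2.$$
A direct calculation gives
$$R_1R_2R_1v=(\kappa^3+\beta\sigma^2)v+\sigma(\kappa^2-\kappa\beta)u_1+\sigma(\kappa\beta+m)u_2+\sigma(\kappa w+w_1).$$
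The formula for $R_2R_1R_2v$ is obtained by exchanging the indices $1$ and $2$. So Lemma 3.6 yields
$$m=\kappa^2-2\kappa\beta,\qquad w_1=w_2=:w'.\tag{11}$$

Next we have
$$\begin{aligned}R_2R_1u_1&=\sigma\kappa v-\kappa\beta u_1+\sigma^2u_2-\kappa w,\\ R_1R_2u_1&=\sigma\beta v-\kappa\beta u_1+mu_2+w'.\end{aligned}$$
The braid relation says that $\langle R_2R_1u_1,R_1\xi\rangle=\langle R_1R_2u_1,R_2\xi\rangle$ for all $\xi\in O$.

For $\xi=u_1$ this reads $\sigma^2\kappa+\kappa^2\beta=-\kappa\beta^2+\langle w',w\rangle$. Hence
$$\langle w',w\rangle=\kappa\gamma,\qquad\text{where }\gamma:=\sigma^2+\kappa\beta+\beta^2.$$
For $\xi=w$ it reads $\sigma^2m-\kappa^2\gamma=-\kappa\beta m+\|w'\|^2$. Together with (11), these two equations give
$$\|w'+\beta w\|^2=\gamma\,(m-\kappa^2+2\kappa\beta)=0.$$
Consequently,
$$0=\langle w'+\beta w,w\rangle=\kappa\gamma+\beta m=\kappa\big(1-(\kappa-\beta)^2\big).$$

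d) If $\kappa=0$, then $w=0$ by (11), and $u_2=x_1x_3x_2$. So $R_1u_2=\beta u_2$, which gives $|\beta|\le1$. The remaining assertion follows from $R_1=s_1\Pi_{21}$. ∎

**3.8. Proposition.** *If $\kappa=0$ and $\beta\ne0$, then $\tau$ is the function belonging to $\Lambda_\beta$.*

*Proof.* By Prop. 3.7 and cyclicity,
$$\tau(x_1x_3x_2u)=\beta\,\tau(x_2x_3x_1u)\tag{12}$$
for every diagram $u\in D(\{1,2,3\})$ in which $1$ precedes $2$.

On the left, at least two of the three pairs formed by the chords $1,2,3$ cross. In passing to the right, crossing and non-crossing are interchanged for these three pairs, and no other pair is affected. So (12) lowers the number of crossings.

Given a closed diagram, rotate a minimal chord to the front. If it encloses no letter, delete it. If it encloses one letter, then $\tau$ vanishes, since $\kappa=0$. If it encloses at least two, apply (12). By induction, $\tau$ is determined by $\beta$.

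By (4), the functor $\Lambda_\beta$ satisfies (6) with the parameters $(0,\beta)$. So it has the same $\tau$. ∎

In the remaining case, positivity forces the order to be an integer. For Green's relations this phenomenon goes back to [GrM].

**3.9. Proposition.** *If $\kappa\ne0$ and $\beta\ne0$, then $\tau$ is the function belonging to $G_N^\varepsilon$, for some $\varepsilon=\pm1$ and some integer $N\ge3$.*

*Proof.* By Prop. 3.7, $\varepsilon:=\kappa-\beta=\pm1$. Then (7) becomes
$$x_ax_1x_2x_a\equiv\varepsilon\kappa\,x_1x_2+(\kappa-\varepsilon)x_2x_1.$$
For $c_{12}=x_1x_2-\varepsilon x_2x_1$ this gives $x_ac_{12}x_a\equiv c_{12}$. Hence
$$\|x_3c_{12}-c_{12}x_3\|^2=2\|c_{12}\|^2-2\operatorname{Re}\langle c_{12},x_ac_{12}x_a\rangle=0,$$
and Lemma 2.3 applies.

Define the real number $N>1$ by $\kappa=\varepsilon(1-2/N)$. We have $N\ne2$, since $\kappa\neq0$. In view of Example 2.4, it remains to show that $N$ is an integer.

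For a finite set $A\subset\mathbb N$, let $S(A)$ be the sum of all orderings of the letters $x_i$, $i\in A$, each weighted by $\varepsilon$ to the number of its inversions. From (2) we get, for $|A|=k$,
$$x_aS(A)x_a\equiv\big(\varepsilon^k+k(\kappa-\varepsilon)\varepsilon^{k-1}\big)S(A)=\varepsilon^k\Big(1-\frac{2k}N\Big)S(A).$$
In $S(\{1,\dots,n\})$, group the words by the set $A$ of letters preceding $x_1$. The letter $x_1$ accounts for $|A|$ inversions. Therefore
$$x_1S(\{1,\dots,n\})\equiv\sum_{k=0}^{n-1}\Big(1-\frac{2k}N\Big)S(\{2,\dots,n\})=n\Big(1-\frac{n-1}N\Big)S(\{2,\dots,n\}).$$
By iteration,
$$\|S(\{1,\dots,n\})\|^2=n!\,\tau\big(x_n\cdots x_1S(\{1,\dots,n\})\big)=(n!)^2\prod_{k=0}^{n-1}\Big(1-\frac kN\Big).$$
If $N$ were not an integer, this would be negative for $n=\lfloor N\rfloor+2$. ∎

*Proof of Theorem 3.1.* By (1), Lemma 3.2 and Props. 3.5, 3.8 and 3.9, the field has the same moments as the field of a functor $\Gamma'$ from the list. The traces are faithful. So we may identify $\Gamma'(\mathcal H)$ with the algebra of polynomials in $\Gamma(\mathcal H)$, compatibly with isometries.

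Let $Q$ be the projection of $\mathcal K$ onto a subspace $\mathcal H$, and let $X\in\Gamma'(\mathcal K)$. Then $\Gamma'(Q)X$ is the orthogonal projection of $\Gamma(Q)X$ onto $\Gamma'(\mathcal H)$. Let $\tilde X$ arise from $X$ by replacing $\mathcal K\ominus\mathcal H$ with an orthogonal copy. As in Lemma 1.5,
$$\|\Gamma(Q)X\|^2=\langle X,\tilde X\rangle=\|\Gamma'(Q)X\|^2.$$
Hence $\Gamma(Q)X=\Gamma'(Q)X$. It follows that $\Gamma(T)$ restricts to $\Gamma'(T)$ for every contraction $T$.

The parameters of the three families are as follows.

| | $\Gamma_q$ | $\Lambda_q$ | $G_N^\varepsilon$ |
|---|---|---|---|
| $\kappa$ | $q$ | $0$ | $\varepsilon(1-2/N)$ |
| $\beta$ | $0$ | $q$ | $-2\varepsilon/N$ |

They are pairwise different for the functors in the list. They are also determined by the moments
$$\mathrm E[x_1^4]=2+\kappa,\qquad\mathrm E[x_1^6]=5+6\kappa+3\kappa^2+\rho,\tag{13}$$
where $\rho=\tau(x_1x_2x_3x_1x_2x_3)=\kappa^3+\beta(1-\kappa^2)$. ∎

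The table also shows that $\Lambda_0=\Gamma_0$ and $\Lambda_{-\varepsilon}=G_2^\varepsilon$.

The proof gives a characterization of the $q$-Gaussian field which needs no hypothesis on Wick products. The crossings of the word below form a $4$-cycle, so this is a non-commutative counterpart of the theorem of Chung, Graham and Wilson on quasi-random graphs [CGW].

**3.10. Corollary.** *For every functor of white noise with a field,*
$$\mathrm E[x_3x_2x_1x_3x_4x_1x_2x_4]\ \ge\ \mathrm E[x_1x_2x_1x_2]^4.$$
*Equality holds if and only if the field is $q$-Gaussian for some $q\in[-1,1]$.*

*Proof.* Put $\kappa=\langle x_1,x_ax_1x_a\rangle$. The left side is $\|x_ax_1x_2x_a\|^2$. By the Cauchy–Schwarz inequality and cyclicity,
$$\|x_ax_1x_2x_a\|\ge\langle x_1x_2,x_ax_1x_2x_a\rangle=\|x_ax_1x_a\|^2\ge\kappa^2.$$
Here we used $x_ax_a\equiv1$, which follows from $\Gamma(\{0\})=\mathbb C$. Equality forces (6) with $\beta=0$, and then Prop. 3.5 applies. The converse is clear. ∎

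## 4. Classical aspects – the measures belonging to a functor

In this section $\mu$ is a symmetric probability measure of variance one with compact infinite support. Its monic orthogonal polynomials satisfy
$$xP_n=P_{n+1}+\alpha_nP_{n-1},\qquad\alpha_0=0,\quad\alpha_1=1.$$
By Favard's theorem, such measures correspond to the bounded sequences of positive numbers $\alpha_2,\alpha_3,\dots$. We put $U_tP_n=e^{-nt}P_n$ and $[n]_q=1+q+\dots+q^{n-1}$.

**4.1. Theorem.** *The measure $\mu$ is the distribution of the field $x_1$ of a second quantization if and only if, for some $-1<q<1$,*
$$(\alpha_n)_{n\ge1}=([1]_q,[2]_q,[3]_q,\dots)\qquad\text{or}\qquad(\alpha_n)_{n\ge1}=([1]_q,[1]_q,[2]_q,[2]_q,\dots).$$
*The second quantization is then unique, and $\Gamma(e^{-t}\cdot\mathrm{id}_{\mathbb R})=U_t$.*

*Proof.* The fields of $\Gamma_{-1}$ and of the para-Fermi functors have finite spectrum. The fields of $\Gamma_1$ and of the para-Bose functors are unbounded. By Theorem 3.1, only $\Gamma_q$ and $\Lambda_q$ with $|q|<1$ remain.

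In both cases the Jacobi parameters are the ratios of consecutive squared norms of the $n$-particle vectors. These squared norms are
$$\|a^*(e_1)^n\Omega\|^2=[n]_q!,\qquad\|b^*(e_1)^n\Omega\|^2=[\lceil n/2\rceil]_q!\,[\lfloor n/2\rfloor]_q!\,.$$
Uniqueness follows from (13). The last assertion follows from ${:}x_1^n{:}=P_n(x_1)$. ∎

**4.2. Remarks.** 1) For $\Lambda_q$, the square of the field has the Al-Salam–Chihara $q$-Laguerre distribution studied in [KSZ].

2) The proofs of [BKS, 3.8, 3.9 and 4.4] apply to $\Lambda_q$ without change. Hence every Markovian covariance gives a process $\omega(f_t)$ with a classical Markov version. In particular, $\Lambda_q$ has its own classical Brownian motion and Ornstein–Uhlenbeck process. The transition semigroup of the latter is $U_t$.

One could hope that every positivity preserving $U_t$ extends to a functor once $(*)$ is given up in higher dimensions. This is false.

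**4.3. Theorem.** *Let $\mu$ have the Jacobi parameters*
$$\alpha_n=\sum_{k=0}^{n-1}\theta_k,\qquad\theta_k=\frac56\Big(\frac34\Big)^k+\frac16\Big(-\frac34\Big)^k.$$
*1) The operators $U_t$, $t\ge0$, preserve positivity on $L^2(\mu)$.*

*2) There is no functor of white noise with $\Gamma(\mathbb R)=L^\infty(\mu)$ and $\Gamma(e^{-t}\cdot\mathrm{id}_{\mathbb R})=U_t$.*

*Proof.* The $\theta_k$ are positive and summable, so $\mu$ has compact infinite support.

1) On polynomials define $LP_n=nP_n$, $AP_n=\alpha_nP_{n-1}$ and $\Theta P_n=\theta_nP_n$. The recurrence gives $[L,x]=x-2A$ and $[A,x]=\Theta$. Hence $[[L,x],x]=-2\Theta$. For $F=(x-x_0)^2G$ it follows that
$$-(LF)(x_0)=2(\Theta G)(x_0).\tag{14}$$

We show by induction on $m$ that every $U_t$ preserves the cone of polynomials of degree at most $2m$ which are non-negative on $\mathbb R$. This is clear for $m=0$. Assume it for $m-1$. Then $\Theta$ also preserves the cone for $m-1$, because
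$$(\Theta G)(x)=\tfrac56(U_sG)(x)+\tfrac16(U_sG)(-x),\qquad e^{-s}=\tfrac34.$$

Let $F\ge0$ have degree $2m$, let $\delta>0$, and put $F_t=U_tF+\delta(1+t)$. The leading coefficient of $F_t$ stays positive. So $F_t(x)\to\infty$ as $|x|\to\infty$, locally uniformly in $t$.

Suppose that some $F_t$ has a real zero. Then there is a first such time $t_0>0$, with a zero $x_0$, and $\partial_tF_t(x_0)\le0$ at $t=t_0$. But $F_{t_0}=(x-x_0)^2G$ with $G\ge0$ of degree $2m-2$. By (14),
$$\partial_tF_t(x_0)\big|_{t=t_0}=2(\Theta G)(x_0)+\delta>0,$$
a contradiction. Letting $\delta\to0$ completes the induction. Squares of real polynomials are dense in the positive cone of $L^2(\mu)$, so 1) follows.

2) Suppose that $\Gamma$ exists. We first construct a field. Let $x\in L^\infty(\mu)$ be the coordinate function. The automorphism $\Gamma(-\mathrm{id})$ commutes with $U_t$, so it sends $x$ to $\pm x$. The zero operator sends $x$ to $\mathrm E[x]=0$.

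For a unit vector $f$ put $\omega(f)=\Gamma(\iota_f)x$, where $\iota_f:\mathbb R\to\mathcal H$ maps $1$ to $f$. By Lemma 1.2,
$$\langle\omega(f),\omega(g)\rangle=\big\langle x,\Gamma(\langle f,g\rangle\cdot\mathrm{id})x\big\rangle.$$
According to the sign above, this kernel is $|\langle f,g\rangle|$ or $\langle f,g\rangle$. The first kernel is not positive definite: on four planar vectors at the angles $k\pi/4$, $0\le k\le3$, it has the eigenvalue $1-\sqrt2$.

So $\omega$ extends to a linear isometry. It is compatible with isometries by construction. It is also compatible with their adjoints, since $\Gamma(T)\omega(g)=0$ whenever $Tg=0$. Thus $\omega$ is a field.

The eigenvalue $e^{-t}$ of $U_t$ is simple. So Lemma 3.2 (1) gives $x_ax_1x_a\equiv\kappa x_1$, and we also have $x_ax_a\equiv1$. These two relations evaluate all pair partitions of at most six points except $x_1x_2x_3x_1x_2x_3$, whose value we again call $\rho$. Hence (13) holds, and
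$$0\le\frac16\Big\|\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,x_{\pi(1)}x_{\pi(2)}x_{\pi(3)}\Big\|^2=1-2\kappa+2\kappa^2-\rho.\tag{15}$$

For our measure, $\alpha_2=3/2$ and $\alpha_3=33/16$. Its fourth moment is $1+\alpha_2=5/2$, and its sixth moment is $(1+\alpha_2)^2+\alpha_2\alpha_3=299/32$. By (13), $\kappa=1/2$ and $\rho=19/32$. The right side of (15) is then $-3/32$, a contradiction. ∎

**4.4. Open Problems.** 1) Some measures outside the list in Theorem 4.1 do belong to a functor of white noise. For example, take the fixed points of the flip in the free product $\Gamma_{-1}(\mathcal H)*\Gamma_{-1}(\mathcal H)$; compare [BSp3]. For $\mathcal H=\mathbb R$ this is the radial algebra of the infinite dihedral group, and one obtains the semigroup $U_t$ of the arcsine law. By Theorem 3.1, every such functor violates (5) in dimension three. Which measures occur in this way?

2) For $0<|q|<1$, is the factor generated by $\Lambda_q(\ell^2)$ isomorphic to a $q'$-Gaussian factor for some $q'$?
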